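# Wavelet sets need not be spectral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the function with Fourier transform $\mathbf 1_\Omega$ generates an orthogonal basis of $L^2(\mathbb R^d)$ under a set $\mathcal D$ of dilations and a set $\mathcal T$ of translations. Wang proved that, if $0\in\mathcal T$, the dilates of $\Omega$ tile space and $\mathcal T$ is a spectrum of $\Omega$. We show that the hypothesis $0\in\mathcal T$ cannot be removed in any dimension. Without it $\Omega$ may have no spectrum at all, and may have arbitrarily small packing density. On the line, with an integer dilation and $\mathcal T=\tau+\mathbb Z$, we decide for every algebraic $\tau$ whether Wang's conclusion holds.

## §1. Introduction

Throughout, $\Omega\subset\mathbb R^d$ is a Borel set whose measure $|\Omega|$ is finite and positive. The sets $\mathcal D\subset GL(d,\mathbb R)$ and $\mathcal T\subset\mathbb R^d$ are countable, and $e(s)=\exp(2\pi i s)$.

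**Definition 1.** A set $\Lambda$ is a *spectrum* of $\Omega$ if the functions $e(\langle\lambda,x\rangle)$, $\lambda\in\Lambda$, are an orthogonal basis of $L^2(\Omega)$. Sets that have a spectrum are called *spectral*.

**Definition 2.** Let $\widehat\psi=\mathbf 1_\Omega$. We call $\Omega$ a *$(\mathcal D,\mathcal T)$ wavelet set* if the functions $\psi(Dx-t)$, with $D\in\mathcal D$ and $t\in\mathcal T$, are an orthogonal basis of $L^2(\mathbb R^d)$. After taking Fourier transforms and complex conjugates, this is the same requirement on the functions
$$
\mathbf 1_\Omega(D^{-\top}x)\,e(\langle t,D^{-\top}x\rangle),\qquad D\in\mathcal D,\ t\in\mathcal T. \tag{1}
$$
A wavelet set is *standard* if the sets $D^\top\Omega$ partition $\mathbb R^d$ up to measure zero and $\mathcal T$ is a spectrum of $\Omega$.

**Example.** Shannon's set $[-1,-\frac12)\cup[\frac12,1)$ is a standard wavelet set for $\mathcal D=\{2^j:j\in\mathbb Z\}$ and $\mathcal T=\mathbb Z$.

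The two properties of a standard set clearly make (1) a basis. Wang [W02, Theorem 1.1] proved the converse under one extra assumption: *if $0\in\mathcal T$, then every $(\mathcal D,\mathcal T)$ wavelet set is standard.* This theorem connects wavelets with Fuglede's problem on spectral sets and tiles; see the survey [OS04]. It leaves the following question, which to our knowledge has not been answered.

**Question.** Can the assumption $0\in\mathcal T$ be dropped? If it cannot, must a wavelet set at least be spectral, or tile by translations?

The analogous question for time-frequency shifts is known as the Fuglede–Gabor problem [LaM19, Li26].

We answer both parts negatively. The *packing density* of $\Omega$ is the supremum of the upper densities of unions of essentially disjoint translates of $\Omega$. A translational tile has packing density $1$.

**Theorem 1.** *Let $\mathcal D=\{2^j:j\in\mathbb Z\}$ and $\mathcal T=\frac12+\mathbb Z$.*

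*(a) The set $\Omega_0=[-\frac43,-\frac13)\cup[\frac13,\frac43)$ is a $(\mathcal D,\mathcal T)$ wavelet set. It is not spectral and it does not tile by translations.*

*(b) For every $\epsilon>0$ there is a bounded $(\mathcal D,\mathcal T)$ wavelet set which is not spectral and has packing density less than $\epsilon$.*

*In both cases the dilates cover almost every point twice. The $d$-th Cartesian powers of these sets are wavelet sets in $\mathbb R^d$ which are neither spectral nor tiles.*

The function $\psi(x-\frac12)$ arising in (a) is not new. It is a discontinuous member of the Lemarié–Meyer family of wavelets [LeM86, HW96], and part (a) observes that it decides the question. Part (b) and the next theorem need new constructions.

The failure turns out to be arithmetic. For a prime $p$, let $v_p(m)$ denote the exponent of $p$ in $m$.

**Theorem 2.** *Let $d=1$ and $\mathcal T=\tau+\mathbb Z$.*

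*(a) If $e(\tau)$ is transcendental, then every $(\mathcal D,\mathcal T)$ wavelet set is standard, for every $\mathcal D$.*

*(b) Let $\tau=c/q$ in lowest terms, with $q\ge1$. Let $a\ge2$ be an integer and $\mathcal D=\{a^j:j\in\mathbb Z\}$. A non-standard $(\mathcal D,\mathcal T)$ wavelet set exists if and only if one of the following holds:*

*(i) $a$ and $q$ are both even;*

*(ii) $v_p(q)>v_p(a^{p-1}-1)$ for some prime $p\nmid a$.*

*The set can be taken bounded, with dilates covering the line twice in case (i) and $p$ times in case (ii).*

**Remarks**

1. For dyadic dilations, Wang's conclusion fails when $\tau$ is $1/2$, $1/9$ or $1/25$. It holds when $\tau$ is $1/3$ or $1/15$. It also holds when $\tau=1/1093^2$, because $1093^2$ divides $2^{1092}-1$.

2. Already for $a=2$, every prime occurs as the number of times the dilates of a wavelet set cover the line.

3. By the Gelfond–Schneider theorem, part (a) applies to every irrational algebraic $\tau$. We do not decide the countably many irrational $\tau$ for which $e(\tau)$ is algebraic.

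In §2 we express the basis property as a pair of pointwise identities, and recall how a large difference set prevents a set from being spectral. The theorems are proved in §3. The constructions cut the line into finite blocks. Each block lies in $k$ dilates of $\Omega$, and the shift $\tau$ makes these dilates act on the block as the rows of a $k\times k$ Fourier matrix.

## §2. Fourier-analytic conditions for wavelet sets and spectra

For $\Omega\subset\mathbb R$ and $x,y\in\mathbb R$, put
$$
\mathcal D(x,y)=\{D\in\mathcal D:\ x\in D\Omega,\ y\in D\Omega,\ x-y\in D\mathbb Z\}.
$$
The next result is a version of the classical equations that characterize wavelets [HW96, Ch. 7]. We include a proof, since here $\mathcal D$ is arbitrary.

**Theorem 3.** *A set $\Omega\subset\mathbb R$ is a $(\mathcal D,\tau+\mathbb Z)$ wavelet set if and only if there is an integer $k\ge1$ such that, for almost every $x$,*
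$$
\#\big(\Omega\cap(x+\mathbb Z)\big)=k \tag{2}
$$
*and, for every $y$,*
$$
\sum_{D\in\mathcal D(x,y)}e\Big(\tau\,\frac{x-y}{D}\Big)=
\begin{cases}k,&y=x,\\0,&y\ne x.\end{cases} \tag{3}
$$
*The wavelet set is standard if and only if $k=1$.*

The case $y=x$ of (3) says that the dilates of $\Omega$ cover the line exactly $k$ times. In particular, all the sums in (3) are finite.

**Proof.** Fix $D$. The functions (1) with this $D$ are orthogonal precisely when $\widehat{\mathbf 1_\Omega}$ vanishes on $\mathbb Z\setminus\{0\}$. This is equivalent to (2), with $k=|\Omega|$. So assume (2).

The closed span $V_D$ of these functions consists of the products $\mathbf 1_{D\Omega}(x)\,e(\tau x/D)\,\phi(x)$, where $\phi$ is locally square integrable and has period $D$. The orthogonal projection onto $V_D$ is
$$
P_Df(x)=\frac1k\,\mathbf 1_{D\Omega}(x)\sum_{y\in D\Omega\cap(x+D\mathbb Z)}e\Big(\tau\,\frac{x-y}{D}\Big)f(y). \tag{4}
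$$

Suppose that (3) holds. Then $\sum_DP_Df=f$ almost everywhere, for every $f\in L^2(\mathbb R)$. Moreover
$$
\sum_D\int|P_Df|\,|f|\le\sum_D\|f\mathbf 1_{D\Omega}\|_2^2=k\|f\|_2^2.
$$
We may therefore integrate term by term against $\overline f$, which gives $\sum_D\|P_Df\|_2^2=\|f\|_2^2$. Hence the spaces $V_D$ span a dense subspace. Taking $f$ in one of them shows that they are mutually orthogonal.

Conversely, suppose that $\Omega$ is a wavelet set, so that $\sum_DP_D=I$. Let $E$ be a bounded measurable set and put $f_s(x)=\mathbf 1_E(x)e(sx)$. By (4), $\langle P_Df_s,f_s\rangle$ is a trigonometric polynomial in $s$ with constant term $|E\cap D\Omega|/k$. Any finite sum of these polynomials is at most $|E|$. Taking mean values in $s$, we obtain
$$
\sum_D|E\cap D\Omega|\le k|E|.
$$
So almost every $x$ lies in at most $k$ dilates of $\Omega$.

Write $K(x,y)$ for the left side of (3). For almost every $x$ it is nonzero for at most $k^2$ values of $y$. By (4), each $f\in L^2(\mathbb R)$ satisfies
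$$
\sum_yK(x,y)f(y)=kf(x)\qquad\text{for almost every }x.
$$
Outside a single null set, this holds simultaneously for the indicator functions of all intervals with rational endpoints. Such intervals separate the finitely many points involved, and (3) follows.

Finally, if $k=1$ then $\tau+\mathbb Z$ is a spectrum by (2), and the dilates tile by (3). If $k>1$ the dilates overlap. ∎

For a bounded set $\Omega\subset\mathbb R^d$, define the open set
$$
\Delta(\Omega)=\{x:\ |\Omega\cap(\Omega+x)|>0\}.
$$
The following criterion is known. It is the argument that Kolountzakis [K00] used for non-symmetric convex bodies; see also [KR06].

**Theorem 4.** *Let $\Omega$ be bounded, and let $H$ be a nonempty bounded open set with $H-H\subset\Delta(\Omega)$. Then the packing density of $\Omega$ is at most $|\Omega|/|H|$. If $|H|>|\Omega|$, then $\Omega$ is not spectral.*

**Proof.** If $\Omega+t$ and $\Omega+t'$ are essentially disjoint, then $t-t'\notin H-H$, so $H+t$ and $H+t'$ are disjoint. This proves the first claim.

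Let $\Lambda$ be a spectrum of $\Omega$. It is uniformly discrete. With $f=|\widehat{\mathbf 1_\Omega}|^2$, Parseval's identity gives
$$
\sum_{\lambda\in\Lambda}f(x-\lambda)=|\Omega|^2.
$$
Since $\int f=|\Omega|$, the set $\Lambda$ has density $|\Omega|$.

We use [K00, Theorem 2], which states the following. Suppose $f\ge0$ is integrable and not identically zero, $\widehat f\ge0$ has compact support, and $\sum_\lambda f(x-\lambda)$ is constant. Then the Fourier transform of $\sum_\lambda\delta_\lambda$ is supported in $\{\widehat f=0\}\cup\{0\}$. In our case this support meets $\Delta(\Omega)$ only at the origin.

Take $\phi\in C_c^\infty(H)$ and put $g=|\widehat\phi|^2$. Then $\widehat g$ is smooth, with compact support in $\Delta(\Omega)$. The bounded function $\sum_\lambda g(x-\lambda)$ therefore has its Fourier transform supported at the origin, and so it is constant. Its mean value is $|\Omega|\,\|\phi\|_2^2$. Evaluating at a point of $\Lambda$ gives
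$$
\Big|\int\phi\Big|^2=g(0)\le|\Omega|\,\|\phi\|_2^2.
$$
Letting $\phi\to\mathbf 1_H$ in $L^2$, we get $|H|\le|\Omega|$. ∎

## §3. Proofs of the main results

Except in the proof of Theorem 2(a), $a\ge2$ is an integer and $\mathcal D=\{a^j:j\in\mathbb Z\}$. A *dilation class* is a set $\mathcal Dy$ with $y\neq0$. Two antipodal points of the unit circle count as a regular $2$-gon.

The first lemma builds wavelet sets out of blocks. The idea of mixing several wavelet sets by a unitary matrix goes back to the operator interpolation of Dai and Larson [DL98]. Here we cannot choose the matrix entries, because they must come from the shift $\tau$.

**Lemma 1.** *Let $n\ge1$ and $k\ge2$ be integers. Let $X\subset\mathbb R$ and $W\subset(X+n\mathbb Z)\setminus\{0\}$ be Borel sets, and let $0=\rho_0<\rho_1<\dots<\rho_{k-1}$ be integer-valued Borel functions on $X$. Assume the following.*

*(A) The points $a^{\rho_i(x)}x$, for $x\in X$ and $0\le i<k$, are distinct modulo $1$ and represent all but finitely many classes modulo $1$.*

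*(B) For each $x\in X$, the numbers $e(n\tau a^{\rho_i(x)})$, $0\le i<k$, are the vertices of a regular $k$-gon.*

*(C) $W$ contains exactly one point of each dilation class, and exactly one point of each set $x+n\ell+nk\mathbb Z$ with $x\in X$ and $0\le\ell<k$.*

*Put $B(x)=W\cap(x+n\mathbb Z)$. Then*
$$
\Omega=\bigcup_{x\in X}\ \bigcup_{i=0}^{k-1}a^{\rho_i(x)}B(x)
$$
*is a $(\mathcal D,\tau+\mathbb Z)$ wavelet set whose dilates cover the line $k$ times.*

**Proof.** The set $\Omega$ is Borel, being a countable union of dilates of Borel subsets of $W$. By (A) and (C), the sets $B(x)$ partition $W$ and have $k$ points each. Since $a$ is an integer, (A) gives
$$
\Omega\cap\big(a^{\rho_i(x)}x+\mathbb Z\big)=a^{\rho_i(x)}B(x). \tag{5}
$$
This proves (2).

By (C), the *blocks* $a^hB(x)$, with $h\in\mathbb Z$ and $x\in X$, partition $\mathbb R\setminus\{0\}$. Let $u\in a^hB(x)$. The dilation class of $u$ meets $W$ only once, so $u\in a^j\Omega$ exactly when $j=h-\rho_i(x)$ for some $i$. For each of these $k$ values of $j$, equation (5) shows that
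$$
a^j\Omega\cap(u+a^j\mathbb Z)=a^hB(x).
$$
Thus $\mathcal D(u,v)$ is empty unless $v$ lies in the block of $u$. If it does, write $u-v=a^hn\ell$. The sum in (3) then equals
$$
\sum_{i=0}^{k-1}e\big(n\tau a^{\rho_i(x)}\big)^{\ell}.
$$
This is $k$ when $v=u$. When $v\ne u$, condition (C) gives $k\nmid\ell$, and the sum vanishes by (B). Theorem 3 now applies. ∎

To obtain (C) we use a Schröder–Bernstein argument, in the form given by Mendelsohn and Dulmage [MD58]. Arguments of this type are familiar in the construction of wavelet sets [DLS97, IW06].

Fix an integer $N\ge1$. Call a Borel set $M\subset\mathbb R\setminus\{0\}$ a *matching* if it meets every dilation class, and every class modulo $N$, at most once.

**Lemma 2.** *Let $M_1$ and $M_2$ be matchings. There is a matching $W$, with $M_1\cap M_2\subset W\subset M_1\cup M_2$, which meets every class modulo $N$ met by $M_1$ and every dilation class met by $M_2$.*

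**Proof.** Let $C_0$ be the set of points of $M_2$ whose dilation class misses $M_1$. Given $C_i$, let $F_i$ be the set of points of $M_1$ congruent modulo $N$ to a point of $C_i$. Let $C_{i+1}$ be the set of points of $M_2$ whose dilation class meets $F_i$. All these sets are Borel. Put
$$
C=\bigcup_iC_i,\qquad F=\bigcup_iF_i,\qquad W=C\cup(M_1\setminus F).
$$

A point of $M_1$ lies in $F$ exactly when it is congruent to a point of $C$. So $W$ meets each class modulo $N$ at most once, and it meets all those met by $M_1$.

If a point of $C_i$ has the same dilation class as some $y\in M_1$, then $i\ge1$ and $y\in F_{i-1}$. So $W$ meets each dilation class at most once. If $z\in M_2\setminus C$, then its dilation class contains some $y\in M_1$, because $z\notin C_0$. This $y$ is not in $F$, because $z\notin C$. So $W$ meets every dilation class met by $M_2$.

Finally, let $y\in M_1\cap M_2$. If $y\in F$, then $y$ is congruent to a point of $C\subset M_2$, and that point must be $y$ itself. In either case $y\in W$. ∎

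**Proof of Theorem 1.** We use Lemma 1 with $a=2$, $\tau=\frac12$, $n=1$ and $k=2$. Condition (B) holds for any choice of $\rho_1\ge1$, since the two numbers in it are $-1$ and $1$.

(a) Take $X=[\frac13,\frac23)$, $\rho_1=1$ and $W=X\cup(X-1)$. Then $X\cup2X=[\frac13,\frac43)$, so (A) holds, and (C) is immediate. Lemma 1 produces the set $W\cup2W=\Omega_0$.

We have $|\Omega_0|=2$ and $\Delta(\Omega_0)=(-\frac83,\frac83)$. Theorem 4, with $H=(-\frac43,\frac43)$, shows that $\Omega_0$ is not spectral and has packing density at most $\frac34$.

(b) Fix an integer $L\ge1$ and let $I=[\frac18,\frac14)$. Choose disjoint open intervals $J_1,\dots,J_L$ in the middle third of $I$, so that the set
$$
S=\bigcup_{m=1}^L(J_m-m)\subset(-\infty,0)
$$
has two properties:

- $S$ meets each dilation class at most once;
- some nonempty open interval $U\subset(-2,-1)$ meets no dilation class that $S$ meets.

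To arrange this, pick distinct centres $y_m$ such that the numbers $y_m-m$ lie in different dilation classes, and then take the intervals short enough. We shall construct a wavelet set containing $I\cup S$.

*The set $X$.* Write $m=2^{r_m}o_m$ with $o_m$ odd. The set $(-\frac12,\frac12)\setminus\{0\}$ is the disjoint union of the sequences
$$
2y,\ y,\ y/2,\ y/4,\ \dots\qquad(|y|\in I).
$$
Split each sequence into pairs as follows. If $y\in J_m$ and $m$ is even, pair $y$ with $2^{-r_m}y$, and pair off the remaining terms in their order. For every other $y$, pair off all the terms in their order, beginning with $\{2y,y\}$.

Let $X$ consist of the member of smaller modulus from each pair. Define $\rho_1(x)\geq1$ by letting $2^{\rho_1(x)}x$ be the partner of $x$. Then $\rho_1$ is bounded and Borel, and (A) holds.

*The set $W$.* Take $N=2$ and put
$$
W_0=\Big(I\setminus\bigcup_mJ_m\Big)\cup\bigcup_m2^{-r_m}J_m\cup\bigcup_m\big(2^{-r_m}J_m-o_m\big).
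$$
The first two parts lie in $X$, and together they meet each positive dilation class exactly once. The third part equals $\bigcup_m2^{-r_m}(J_m-m)$. It meets the same dilation classes as $S$, each of them once. Since the $o_m$ are odd, the points of $W_0$ are distinct modulo $2$. So $W_0$ is a matching.

Let $E=X+\{0,1\}$. For large $h$, the interval $2^hU$ contains $E-2R$ for some integer $R$. Define
$$
M_1=W_0\cup\Big(\big(E\setminus(W_0+2\mathbb Z)\big)-2R\Big).
$$
This is a matching, and it meets every class modulo $2$ that $E$ meets.

Let $M_2$ consist of $W_0$ together with those points of $-I$ whose dilation class misses $W_0$. The added points are negative elements of $X$, while every point of $W_0$ is congruent modulo $1$ to a positive element of $X$. So $M_2$ is a matching, and it meets every dilation class.

Lemma 2 gives a bounded set $W\supset W_0$ satisfying (C). Lemma 1 then gives a bounded wavelet set $\Omega$ with $|\Omega|=2$.

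*The difference set.* The set $\Omega$ contains $W_0$, and hence contains $I\setminus\bigcup_m J_m$. If $m$ is odd, then $J_m$ and $J_m-m$ also lie in $W_0$. If $m$ is even and $y\in J_m$, then $x=2^{-r_m}y$ has $\rho_1(x)=r_m$ and $B(x)=\{x,x-o_m\}$. So $\Omega$ contains $y$ and $y-m$. Altogether $\Omega\supset I\cup S$.

For $|s|<\frac1{24}$ we have $(J_m-m)+(m+s)\subset I$, and also $|I\cap(I+s)|>0$. Since $\Delta(\Omega)$ is symmetric, it contains $m+s$ whenever $m$ is an integer with $|m|\le L$ and $|s|<\frac1{24}$. Hence Theorem 4 applies with
$$
H=\big(0,\tfrac1{24}\big)+\{0,1,\dots,L\}.
$$
The packing density of $\Omega$ is at most $48/(L+1)$, and $\Omega$ is not spectral once $L\ge48$. Taking $L$ large proves (b).

Finally, tensor products of orthogonal bases are orthogonal bases. So $\Omega^d$ is a wavelet set for the dilations $\operatorname{diag}(2^{j_1},\dots,2^{j_d})$ and the translations $(\frac12+\mathbb Z)^d$. Since $\Delta(\Omega^d)=\Delta(\Omega)^d$, Theorem 4 applies to it with $H^d$. ∎

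**Proof of Theorem 2.** Let $\Omega$ be a non-standard wavelet set, so that $k\ge2$ in Theorem 3. Choose $x\in\Omega$ for which (2) and (3) hold. By (2) there is an integer $m\ne0$ with $y=x-m\in\Omega$.

In general $1$ need not belong to $\mathcal D$. So fix $D_0\in\mathcal D$, and choose $x$ so that (3) also holds at $D_0x$; almost every $x\in\Omega$ will do. The set $\mathcal F=\mathcal D(D_0x,D_0y)$ is finite and contains $D_0$, and
$$
\sum_{D\in\mathcal F}e(\tau)^{mD_0/D}=0. \tag{6}
$$
The exponents in (6) are distinct integers. Hence $e(\tau)$ is algebraic, which proves (a).

*Necessity in (b).* Here $\mathcal D$ consists of the powers of $a$, so (6) takes the form
$$
\sum_{j\in J}\zeta^{a^j}=0. \tag{7}
$$
In this equation $\zeta$ is a root of unity whose order $t$ divides $q$, and $J$ is a finite set of nonnegative integers containing $0$.

Suppose that a prime $p$ divides both $a$ and $t$. Every term of (7) other than $\zeta$ is then a $(t/p)$-th root of unity. So the cyclotomic fields of orders $t$ and $t/p$ coincide. Comparing their degrees forces $p=2$, and (i) holds.

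Suppose now that $\gcd(a,t)=1$ and that (ii) fails. Factor $\zeta=\prod_{p\mid t}\zeta_p$, where $\zeta_p$ has order $p^s$ and $s=v_p(t)$. Since (ii) fails, $a^{p-1}\equiv1\pmod{p^s}$. The subgroup generated by $a$ modulo $p^s$ thus has order prime to $p$, so reduction modulo $p$ is injective on it.

We claim that the distinct elements of $\{\zeta_p^{a^j}:j\ge0\}$ are linearly independent over $\mathbb Q$. If $s=1$, they are distinct primitive $p$-th roots of unity, and the claim is standard. If $s\ge2$, their exponents are distinct modulo $p^{s-1}$. The claim then follows because $\zeta_p$ has degree $p^{s-1}$ over the field of $p$-th roots of unity.

The field $\mathbb Q(\zeta)$ is the tensor product over $\mathbb Q$ of the fields $\mathbb Q(\zeta_p)$. Therefore the distinct elements of $\{\zeta^{a^j}:j\ge0\}$ are linearly independent as well. But (7) is a relation among some of them with positive integer coefficients. This contradiction proves necessity.

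*Sufficiency in (b).* We first find integers $n\ge1$ and $k\ge2$, and a power $b\ge a$ of $a$, such that
$$
e(n\tau b^i),\quad 0\le i<k,\quad\text{are the vertices of a regular }k\text{-gon}. \tag{8}
$$

In case (i), take $k=2$, $n=q/2$ and $b=a$. Since $c$ is odd, the two numbers in (8) are $-1$ and $1$.

In case (ii), take $k=p$ and $b=a^{p-1}$. Write $b=1+up^{s-1}$ with $p\nmid u$. Then $2\le s\le v_p(q)$, so we may take $n=q/p^s$. Since $b^i\equiv1+iup^{s-1}\pmod{p^s}$, we have
$$
e(n\tau b^i)=e(c/p^s)\,e(cui/p).
$$
As $p\nmid cu$, this gives (8).

Now let
$$
X=\bigcup_{m\ge1}b^{-km}\,\{x:\ \tfrac12\le|x|<\tfrac b2\},
$$
and define constant functions $\rho_i$ by $a^{\rho_i}=b^i$. The sets $b^iX$, $0\le i<k$, partition $(-\frac12,\frac12)\setminus\{0\}$. So (A) holds, and (B) is (8).

Take $N=nk$, and for a large integer $R$ put
$$
M_1=X+n\{0,1,\dots,k-1\}+NR,\qquad
M_2=b^{-k}\{x:\ \tfrac12\le|x|<\tfrac a2\}.
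$$
The points of $M_1$ are distinct modulo $N$. When $R$ is large they lie in a positive interval whose endpoints have ratio less than $a$. So $M_1$ is a matching. The set $M_2$ is contained in $X$, and it is a matching that meets every dilation class.

Lemma 2 gives a bounded set $W\subset X+n\mathbb Z$ satisfying (C). Lemma 1 then gives a bounded wavelet set whose dilates cover the line $k\ge2$ times. ∎

## §4. Bibliography

[DL98] X. Dai and D. R. Larson, *Wandering vectors for unitary systems and orthogonal wavelets*, Mem. Amer. Math. Soc. 134 (1998), no. 640.

[DLS97] X. Dai, D. R. Larson and D. M. Speegle, *Wavelet sets in $\mathbb R^n$*, J. Fourier Anal. Appl. 3 (1997), 451–456.

[HW96] E. Hernández and G. Weiss, *A First Course on Wavelets*, CRC Press, 1996.

[IW06] E. Ionascu and Y. Wang, *Simultaneous translational and multiplicative tiling and wavelet sets in $\mathbb R^2$*, Indiana Univ. Math. J. 55 (2006), 1935–1949.

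[K00] M. N. Kolountzakis, *Non-symmetric convex domains have no basis of exponentials*, Illinois J. Math. 44 (2000), 542–550.

[KR06] M. N. Kolountzakis and Sz. Gy. Révész, *Turán's extremal problem for positive definite functions on groups*, J. London Math. Soc. 74 (2006), 475–496.

[LaM19] C.-K. Lai and A. Mayeli, *Non-separable lattices, Gabor orthonormal bases and tilings*, J. Fourier Anal. Appl. 25 (2019); arXiv:1711.10560.

[LeM86] P. G. Lemarié and Y. Meyer, *Ondelettes et bases hilbertiennes*, Rev. Mat. Iberoamericana 2 (1986), 1–18.

[Li26] L. Liehr, *Compactly supported Gabor orthonormal bases*, arXiv:2605.29984.

[MD58] N. S. Mendelsohn and A. L. Dulmage, *Some generalizations of the problem of distinct representatives*, Canad. J. Math. 10 (1958), 230–241.

[OS04] G. Ólafsson and D. Speegle, *Wavelets, wavelet sets, and linear actions on $\mathbb R^n$*, in *Wavelets, Frames and Operator Theory*, Contemp. Math. 345, Amer. Math. Soc., 2004.

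[W02] Y. Wang, *Wavelets, tiling, and spectral sets*, Duke Math. J. 114 (2002), 43–57.
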